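\documentclass[conference,letterpaper,final,twocolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\cH{\mathcal{H}}
\def\bE{\mathbb{E}}

\title{Source Polarization from Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Ar{\i}kan's polarization theorem for binary
memoryless sources with side information. The only facts about entropy
that it needs are the chain rule and the concavity of the binary entropy
function. It makes no use of martingales, Bhattacharyya parameters, or
Mrs.~Gerber's lemma. The rate of polarization and the case of prime
alphabets are also treated briefly.
\end{abstract}

\section{Introduction}

We give a short proof of the source polarization theorem
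\cite[Theorem~1]{Arikan2010}. The original argument, modeled on
\cite{Arikan2009}, combines an entropy martingale, a Bhattacharyya
supermartingale, and two inequalities that relate them.
\c{S}a\c{s}o\u{g}lu \cite{Sasoglu2012} works with the entropy martingale
alone, and Alsan and Telatar \cite{AlsanTelatar2016} replace martingale
convergence by a second-moment computation. Both need a \emph{gap
estimate}, which says that one step of the transform moves an
intermediate entropy by a definite amount. This is the nontrivial step
of those proofs, and both obtain it from Mrs.~Gerber's lemma
\cite{WynerZiv1973}, the convexity of
$u\mapsto\cH\bigl(a+(1-2a)\cH^{-1}(u)\bigr)$, where $\cH$ is the binary
entropy function. That lemma is avoided in \cite{GuruswamiVelingker2014}
through a long case analysis, which gives a stronger gap. It is also
avoided by Dumer \cite{Dumer2017}, who follows two auxiliary moments of
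the posterior distribution through the transform and shows that their
product tends to zero; for the theorem considered here, these moments
must then be related to the entropy.

The closest earlier proof is that of \cite{AlsanTelatar2016}, and we
keep its second-moment computation. Our contribution is to reduce the gap
estimate to two applications of the concavity of $\cH$. A bit that equals
1 with probability $p\le\frac12$ is a fair coin with probability $2p$ and
is 0 otherwise. Adding it to another bit therefore fills at least a
fraction $2p$ of the entropy which that bit lacks. This bound is a
product of one factor from each bit, so it can be averaged over the side
information directly, and no counterpart of Mrs.~Gerber's lemma is
needed. The decomposition of the bit is classical: it is the erasure
decomposition of \cite[Ch.~4]{RichardsonUrbanke2008}. We have not seen
the gap estimate for polarization obtained from it in this way.

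The whole proof is in Section~\ref{sec:binary}. The later sections and
the appendix are not needed for it. They recover the other two
polarization results of \cite{Arikan2010}, on the rate of convergence and
on prime alphabets.

As in \cite{Arikan2010}, $u^N$ stands for $(u_1,\ldots,u_N)$, and
$\oplus$ is addition modulo 2. Logarithms are binary except in
Section~\ref{sec:prime}. The function
$\cH(p)=-p\log p-(1-p)\log(1-p)$ is concave and symmetric about
$\frac12$. It increases from 0 to 1 on $[0,\frac12]$, and $\cH^{-1}$
denotes its inverse on that interval.

\section{Polarization of binary sources with side information}
\label{sec:binary}

A \emph{source} is a pair $S=(X,Y)$ of random variables, with $X$ in
$\{0,1\}$ and the side information $Y$ in a countable set. We put
$H(S)=H(X|Y)$, and we identify sources that differ by a one-to-one
relabeling of the side information. Two independent copies $(X_1,Y_1)$
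and $(X_2,Y_2)$ of $S$ give rise to the sources
\begin{align*}
S^-&=\bigl(X_1\oplus X_2,\,(Y_1,Y_2)\bigr),\\
S^+&=\bigl(X_2,\,(Y_1,Y_2,X_1\oplus X_2)\bigr).
\end{align*}
By the chain rule, $H(S^-)+H(S^+)=2H(S)$. Hence, for some number
$\Delta(S)$,
\begin{equation}\label{eq:split}
H(S^-)=H(S)+\Delta(S),\quad H(S^+)=H(S)-\Delta(S).
\end{equation}

For $N=2^n$, $n\ge0$, take $N$ independent copies $(X_j,Y_j)$ of $S$ and
set
\begin{equation}\label{eq:GN}
U^N=X^NG_N,\qquad
G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}B_N,
\end{equation}
where $B_N$ is the bit-reversal permutation. Define
\[
S_{n,i}=\bigl(U_i,(Y^N,U^{i-1})\bigr),\qquad h_{n,i}=H(S_{n,i}).
\]

These sources obey the standard recursion, which we recall. Let $V^N$
and $W^N$ be the transforms by $G_N$ of the two halves of $X^{2N}$. The
Kronecker power in $G_{2N}$ produces the sum of the two transformed
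halves followed by the second one, and bit reversal interleaves them.
Thus $U^{2N}=X^{2N}G_{2N}$ has $U_{2i-1}=V_i\oplus W_i$ and
$U_{2i}=W_i$. In particular, $U^{2i-2}$ is a relabeling of
$(V^{i-1},W^{i-1})$. The two halves are independent and identically
distributed, so
\begin{equation}\label{eq:tree}
S_{n+1,2i-1}=S_{n,i}^-,\qquad S_{n+1,2i}=S_{n,i}^+.
\end{equation}

\begin{theorem}[Ar{\i}kan \cite{Arikan2010}]\label{thm:main}
For every source $(X,Y)$ and every $\delta\in(0,1)$, the entropies
$h_{n,i}=H(U_i|Y^N,U^{i-1})$ satisfy
\begin{align*}
\lim_{n\to\infty}\tfrac1N\bigl|\{i:h_{n,i}>1-\delta\}\bigr|&=H(X|Y),\\
\lim_{n\to\infty}\tfrac1N\bigl|\{i:h_{n,i}<\delta\}\bigr|&=1-H(X|Y).
\end{align*}
\end{theorem}

The proof rests on the following gap estimate.

\begin{proposition}\label{prop:gap}
If $H(S)=h$, then $\Delta(S)\ge2(1-h)\,\cH^{-1}(h)$.
\end{proposition}

\begin{IEEEproof}
For $j=1,2$, let $p_j=\min_xP_{X|Y}(x|Y_j)\in[0,\frac12]$. The random
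variables $p_1,p_2$ are independent, and $\bE\,\cH(p_j)=h$. Given
$(Y_1,Y_2)$, the bit $X_1\oplus X_2$ takes one of its two values with
probability
\[
p_1(1-p_2)+p_2(1-p_1)=(1-2p_2)\cdot p_1+2p_2\cdot\tfrac12 .
\]
The right side is a convex combination of $p_1$ and $\frac12$. By
concavity and then independence,
\[
H(S^-)\ge\bE\bigl[(1-2p_2)\cH(p_1)+2p_2\bigr]=h+2(1-h)\,\bE p_2 .
\]
By concavity again, $h=\bE\,\cH(p_2)\le\cH(\bE p_2)$, and so
$\bE p_2\ge\cH^{-1}(h)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:split} and \eqref{eq:tree}, passing from $n$ to $n+1$
replaces each $h_{n,i}$ by the two numbers $h_{n,i}\pm\Delta(S_{n,i})$.
So the mean $\frac1N\sum_ih_{n,i}$ always equals $H(X|Y)$, while the mean
square $m_n=\frac1N\sum_ih_{n,i}^2$ satisfies
\[
m_{n+1}-m_n=\frac1N\sum_i\Delta(S_{n,i})^2 .
\]
Fix $0<\epsilon<\min\{\delta,1-\delta\}$, and let $\theta_n$ be the
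fraction of indices with $h_{n,i}\in[\epsilon,1-\epsilon]$.
Proposition~\ref{prop:gap} gives
\[
m_{n+1}-m_n\ge\bigl(2\epsilon\,\cH^{-1}(\epsilon)\bigr)^2\,\theta_n .
\]
Since every $m_n$ lies in $[0,1]$, the sum $\sum_n\theta_n$ is finite,
and $\theta_n\to0$.

For $h\in[0,1]$ outside $[\epsilon,1-\epsilon]$, the indicator of
$h>1-\delta$ is within $\epsilon$ of $h$, and the indicator of $h<\delta$
is within $\epsilon$ of $1-h$. Averaging over the $h_{n,i}$, we find that
the two fractions in the theorem are within $\epsilon+\theta_n$ of
$H(X|Y)$ and $1-H(X|Y)$, respectively. Let $n\to\infty$ and then
$\epsilon\to0$.
\end{IEEEproof}

{\sl Remark.\/} Proposition~\ref{prop:gap} is weaker than the estimate
given by Mrs.~Gerber's lemma. For small $h$ its lower bound has order
$h/\log(1/h)$, whereas a bound of order $h$ holds and is used to obtain
block lengths polynomial in the gap to the entropy
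\cite{GuruswamiVelingker2014}. This loss has no effect on
Theorem~\ref{thm:main} or on the results below.

\section{Application to lossless source coding}\label{sec:rate}

The compression scheme of \cite{Arikan2010} is analyzed through the
Bhattacharyya parameter
\[
Z(S)=2\sum_y\sqrt{P_{X,Y}(0,y)P_{X,Y}(1,y)}\;\in[0,1].
\]
Given a rate $R\le1$, the encoder stores $U_i$ for $i$ in a set $E_N$ of
$\lceil NR\rceil$ indices with the largest values of
$Z(S_{n,i})$.\footnote{The inequality in \cite[Definition~1]{Arikan2010}
is printed in the opposite direction. The name and the use of the set
there show that this is the intended one.} The successive decoder then
errs with probability at most the sum in the next theorem
\cite[Sec.~III]{Arikan2010}.

\begin{theorem}[{\cite[Theorem~2]{Arikan2010}}]\label{thm:rate}
If $H(X|Y)<R\le1$ and $\beta<\frac12$, then
$\sum_{i\notin E_N}Z(S_{n,i})=O(2^{-N^\beta})$.
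\end{theorem}

This rate is due to Ar{\i}kan and Telatar \cite{ArikanTelatar2009}, and a
simplified proof was given by Tal \cite{Tal2017}. We include a derivation
to show that Theorem~\ref{thm:main} suffices, with no appeal to almost
sure convergence. It is a variant of known arguments (see also
\cite{Hassani2014}) and uses three standard facts, checked in the
appendix.

\begin{proposition}\label{prop:Z}
Every source satisfies $Z(S^+)=Z(S)^2$, $Z(S^-)\le2Z(S)$, and
$Z(S)^2\le2H(S)$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
Starting from $S$, apply $+$ or $-$ repeatedly according to independent
fair coin tosses. By \eqref{eq:tree}, the source after $n$ steps is
$S_{n,i}$ with $i$ uniform. Write its Bhattacharyya parameter as
$2^{-L_n}$, with $L_n\in[0,\infty]$. By Proposition~\ref{prop:Z}, a plus
step doubles $L_n$, and a minus step lowers it by at most~1.

Put $\eta=(R-H(X|Y))/3$. By Theorem~\ref{thm:main} and
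$Z(\cdot)^2\le2H(\cdot)$, we can fix $k$ so that
\[
\Pr(L_k\ge1+4/\eta)\ge1-H(X|Y)-\eta .
\]
For $n\ge k$, let $K_n$ count the plus steps among steps $k+1,\ldots,n$.
Step $n+1$ lowers $2^{-K_n}L_n$ by at most $2^{-K_n}$, so
\[
L_n\ge2^{K_n}(L_k-D),\qquad D=\sum_{j\ge k}2^{-K_j}.
\]
Since $\bE D=\sum_{j\ge0}(3/4)^j=4$, Markov's inequality gives
$\Pr(D>4/\eta)\le\eta$. Choose $\gamma$ with
$\max\{\beta,0\}<\gamma<\frac12$. By the weak law of large numbers,
$\Pr(K_n<\gamma n)\le\eta$ for large $n$. For such $n$,
\[
\Pr(L_n\ge N^\gamma)\ge1-H(X|Y)-3\eta=1-R .
\]
Thus at least $N(1-R)\ge N-|E_N|$ indices have
$Z(S_{n,i})\le2^{-N^\gamma}$. This bound therefore holds for every
$i\notin E_N$, and the sum is at most
$N2^{-N^\gamma}=O(2^{-N^\beta})$.
\end{IEEEproof}

\section{Polarization of sources over prime alphabets}\label{sec:prime}

Now let $X$ take values in GF($q$), with $q$ prime. Addition and the
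transform \eqref{eq:GN} are over GF($q$), and entropies are to the base
$q$. Equations \eqref{eq:split} and \eqref{eq:tree} hold as before. The
following result contains \cite[Theorem~4]{Arikan2010}; see
\cite{SasogluTelatarArikan2009} and \cite[Ch.~4]{Sasoglu2012} for earlier
proofs.

\begin{theorem}\label{thm:prime}
Both limits of Theorem~\ref{thm:main} hold for every source over
{\rm GF($q$)} with side information, when $q$ is prime.
\end{theorem}

Only the gap estimate has to be replaced. Let
$P_e=\bE\bigl[1-\max_xP_{X|Y}(x|Y)\bigr]$.

\begin{proposition}\label{prop:prime}
For $q$ prime,
\[
\Delta(S)\ge\frac{q}{q-1}\left(\frac{P_e}{q-1}\right)^{q-1}
\bigl(1-H(S)\bigr).
\]
\end{proposition}

For $q=2$ this is the inequality $\Delta(S)\ge2P_e(1-H(S))$ found in the
proof of Proposition~\ref{prop:gap}. The general case is in the appendix.
By Fano's inequality, $H(S)\ge\epsilon$ implies that $P_e$ is at least a
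positive constant depending only on $\epsilon$ and $q$. So
$\Delta(S)\ge c(\epsilon,q)>0$ whenever $H(S)\in[\epsilon,1-\epsilon]$.
The proof of Theorem~\ref{thm:main}, with $c(\epsilon,q)$ in place of
$2\epsilon\,\cH^{-1}(\epsilon)$, now gives Theorem~\ref{thm:prime}.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:Z}}

The event $\{X_2=x,\,X_1\oplus X_2=u,\,Y_1=y_1,\,Y_2=y_2\}$ has
probability $P_{X,Y}(u\oplus x,y_1)P_{X,Y}(x,y_2)$. For either value of
$u$, the product of these probabilities over $x=0,1$ is
$\prod_{j=1,2}P_{X,Y}(0,y_j)P_{X,Y}(1,y_j)$. Taking square roots and
summing over $(u,y_1,y_2)$ gives $Z(S^+)=Z(S)^2$.

Let $z(p)=2\sqrt{p(1-p)}$, and let $p_1,p_2$ be as in
Proposition~\ref{prop:gap}. With $r=p_1+p_2-2p_1p_2$, we have
$Z(S)=\bE z(p_1)$ and $Z(S^-)=\bE z(r)$. Since $1-z(p)^2=(1-2p)^2$ and
$1-2r=(1-2p_1)(1-2p_2)$,
\[
z(r)^2=1-\bigl(1-z(p_1)^2\bigr)\bigl(1-z(p_2)^2\bigr)
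\le z(p_1)^2+z(p_2)^2 .
\]
Hence $z(r)\le z(p_1)+z(p_2)$, and $Z(S^-)\le2Z(S)$.

Finally, concavity gives $\cH(p)\ge2p$ on $[0,\frac12]$, so
$Z(S)^2\le\bE\bigl[z(p_1)^2\bigr]\le4\,\bE p_1\le2H(S)$.

\subsection{Proof of Proposition~\ref{prop:prime}}

Take $q$ independent copies $(X_j,Y_j)$ of $S$, and put
$T_k=X_1+\cdots+X_k$. Given $Y^q=(Y_1,\ldots,Y_q)$, the $X_j$ are
independent. So for $2\le k\le q$, by data processing,
\begin{align*}
H(T_k|Y^q)-H(T_{k-1}|Y^q)&=I(X_k;T_k|Y^q)\\
&\le I(X_k;X_1+X_k|Y^q)=\Delta(S).
\end{align*}
(This is the inequality of Kaimanovich and Vershik
\cite{KaimanovichVershik1983}.) Summing over $k$,
\begin{equation}\label{eq:KV}
H(T_q|Y^q)\le H(S)+(q-1)\Delta(S).
\end{equation}

Next fix $Y^q=y^q$, and let $p_j=1-\max_xP_{X|Y}(x|y_j)$. The two most
likely values of $X_j$ each have conditional probability at least
$p_j/(q-1)$. Adding a two-element set $\{a,b\}$ to a nonempty proper
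subset $A$ of GF($q$) increases its size. Otherwise $A+a=A+b$, so that
$A$ is invariant under the shift by $b-a$, which is impossible for prime
$q$. A sum of $q-1$ two-element sets is therefore all of GF($q$), a
special case of the Cauchy--Davenport theorem. It follows that
$X_2+\cdots+X_q$ takes every value with conditional probability at least
$\lambda/q$, where
\[
\lambda=q\prod_{j=2}^q\frac{p_j}{q-1}.
\]
Thus $\lambda\le1$, and the conditional law of $T_q$ is a mixture of the
uniform law, with weight $\lambda$, and of translates of the conditional
law of $X_1$. By concavity of entropy,
\[
H(T_q|Y^q=y^q)\ge\lambda+(1-\lambda)H(X_1|Y_1=y_1).
\]
The weight $\lambda$ depends only on $y_2,\ldots,y_q$, and its mean is
$q\bigl(P_e/(q-1)\bigr)^{q-1}$. Averaging over $y^q$ gives
\[
H(T_q|Y^q)\ge H(S)+q\left(\frac{P_e}{q-1}\right)^{q-1}\bigl(1-H(S)\bigr),
\]
and comparison with \eqref{eq:KV} completes the proof.

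\end{document}
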